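\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\DeclareMathOperator{\spt}{spt}

\title[Duality for the Coulomb cost by one replacement]{Optimal transport with Coulomb cost.\\ Replacing one particle, and duality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of De Pascale's theorem on duality and bounded Kantorovich potentials for multimarginal optimal transport with Coulomb cost. Replacing one particle of a single optimal configuration shows that the potential of a truncated cost is at most $(N-1)/r$ at the center of every ball of radius $r$ and mass less than $1/N$. The bound does not depend on the truncation, and the theorem follows. The same estimate identifies all the marginals for which a bounded potential exists.
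\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\ge2$ and a Borel probability measure $\rho$ on $\R^3$. Write $\Pi(\rho)$ for the set of probability measures on $\R^{3N}$ whose $N$ marginals all equal $\rho$. We study the transport problem
\begin{equation}\label{primal}
C(\rho)=\min_{P\in\Pi(\rho)}\int c\,dP,\qquad
c(x_1,\dots,x_N)=\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},
\end{equation}
where $1/0=+\infty$. De Pascale \cite{DP} proved that
\begin{equation}\label{dual}
C(\rho)=\sup\Big\{N\int u\,d\rho\ :\ u\in L^1_\rho,\ \ u(x_1)+\dots+u(x_N)\le c(x_1,\dots,x_N)\Big\}
\end{equation}
and that the supremum is attained by a bounded function. His estimates assume that $\rho$ has no atoms. The constraint in \eqref{dual} may be imposed everywhere, or only almost everywhere for the product measure $\rho^N$, and we treat both readings. Using $N$ different functions gives the same supremum, since they can be replaced by their average.

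The difficulty is the existence of the maximizer, called a Kantorovich potential. Kellerer's theory \cite{Ke} gives equality of the two values in great generality, but his attainment theorem needs $c$ to be dominated by a sum of integrable functions of one variable. The singularity of the Coulomb cost rules this out.

The proof in \cite{DP} combines step-function approximations of $c$, the $\Gamma$-convergence of both problems, and a rearrangement of optimal plans near the diagonal. The shortest route known to us is due to Buttazzo, Champion and De Pascale \cite{BCD}, and has three steps. First, optimal plans are shown to stay away from the diagonal, by cutting out pieces around $N$ well separated configurations and recombining their marginals. Next, the cost is truncated and Kellerer's theorem is applied. Finally, the potential is made $c$-conjugate and is bounded by means of two configurations and the diagonal estimate. This works when the atoms of $\rho$ have mass less than $1/(N(N-1)^2)$. Colombo, Di Marino and Stra \cite{CDS} refined the diagonal estimate and reached the sharp threshold $1/N$; see also \cite{Bi} for the finiteness of $C(\rho)$. The diagonal estimate is also the starting point of the extensions in \cite{GKR,DNP}, and the recent paper \cite{DL} takes its potentials from \cite{BCD,CDS}.

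Here the order is reversed: we bound the potential first. Take one optimal configuration that avoids a small ball around a point $x$, and move one of its particles to $x$. Averaging over the choice of the particle counts each pair interaction twice. The unknown values of the potential and the unknown energy of the configuration then combine into a nonpositive term, which can be dropped (Lemma~\ref{key}). The resulting bound shows that a high truncation is never active. We need no competitor plan, cyclical monotonicity, $c$-conjugation or $\Gamma$-convergence, and we do not need to know beforehand that $C(\rho)$ is finite.

Theorem~\ref{main} gives \eqref{dual} for every $\rho$, and a bounded Lipschitz maximizer whenever all atoms have mass less than $1/N$. These statements are known, and our contribution is the proof. Granting the duality theorem for bounded costs, as \cite{BCD} does, the construction of the potential consists of Lemma~\ref{key} and one further paragraph. We nevertheless prove the bounded case in Section~\ref{prelim}, so that we rely only on finite linear programming and the theorems of Prokhorov and Arzel\`a--Ascoli. Some {\bf assumption} on $\rho$ is necessary for a bounded maximizer. Proposition~\ref{sharp} gives the exact one, which we have not found in the literature.

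Several ingredients are borrowed. The truncation is that of \cite{BCD}. Choosing a configuration that avoids a set of small mass, and testing the constraint after changing one coordinate, are devices already used in \cite{DP,BCD}. To our knowledge, the threshold $1/N$ is reached in \cite{CDS} by exchanging particles between two configurations, which is the closest relative of Lemma~\ref{key}. What we believe to be new is the averaging, which bounds the potential with no prior information on the plan.

We write $\bx=(x_1,\dots,x_N)$ and $u^\oplus(\bx)=u(x_1)+\dots+u(x_N)$, so that $\int u^\oplus dP=N\int u\,d\rho$ for $P\in\Pi(\rho)$. Balls $B(x,r)$ are open. Elements of $L^1_\rho$ are represented by real-valued Borel functions, and measures converge narrowly, that is, against bounded continuous functions.

\subsection{Motivations}
In density functional theory, $C(\rho)$ is the least repulsion energy of $N$ electrons that each have law $\rho$. It describes the regime of strictly correlated electrons \cite{Se,BDG,CFK}. If $u$ is a Kantorovich potential, then $-u$ is an external potential for which the optimal configurations are classical ground states, and it can be used to compute $C(\rho)$ numerically \cite{ML}. In this language, our estimate rests on the following fact: in a ground state of total energy zero, some electron has nonnegative energy in the field of the external potential and of the other electrons.

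\section{Preliminary results and tools}\label{prelim}

Nothing in this section is new in substance.

\subsection{The almost everywhere constraint}
A plan may be singular with respect to $\rho^N$, so weak duality requires an argument when the constraint holds only $\rho^N$-a.e. Other arguments, in related settings, are in \cite{BBCD} and \cite[Appendix A]{DL}. For the pointwise constraint the lemma is obvious.

\begin{lmm}\label{weak}
Let $u\in L^1_\rho$ satisfy $u^\oplus\le c$ $\rho^N$-a.e., and let $P\in\Pi(\rho)$. Then $u^\oplus\le c$ $P$-a.e. In particular $N\int u\,d\rho\le\int c\,dP$.
\end{lmm}

\begin{proof}
Let $\mu$ be the image of $\rho$ under $x\mapsto(x,u(x))$. The set $E=\{x:(x,u(x))\in\spt\mu\}$ has $\rho(E)=1$, so $P(E^N)=1$. Since $c:\R^{3N}\to[0,+\infty]$ is continuous, the set
$$\big\{\big((x_1,t_1),\dots,(x_N,t_N)\big)\ :\ t_1+\dots+t_N\le c(\bx)\big\}$$
is closed. It has full $\mu^N$-measure, so it contains $\spt\mu^N=(\spt\mu)^N$. Hence $u^\oplus\le c$ on $E^N$.
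\end{proof}

\subsection{Bounded permutation invariant costs}
In this subsection $f:\R^{3N}\to[0,K]$ is invariant under permutations of $x_1,\dots,x_N$ and satisfies $|f(\bx)-f(\by)|\le L\sum_i|x_i-y_i|$.

\begin{defi}
An \emph{optimal pair} for $f$ and $\rho$ consists of a plan $P\in\Pi(\rho)$ and an $L$-Lipschitz function $u:\R^3\to[-K,K]$ such that
$$u^\oplus\le f\ \text{ everywhere},\qquad u^\oplus=f\ \ P\text{-a.e.}$$
\end{defi}

\begin{lmm}\label{limit}
Let $\rho_k\to\rho$, and let $(P_k,u_k)$ be an optimal pair for $f$ and $\rho_k$. Along a subsequence, $P_k\to P$ and $u_k\to u$ locally uniformly, where $(P,u)$ is an optimal pair for $f$ and $\rho$.
\end{lmm}

\begin{proof}
The $P_k$ are tight because their marginals are. The theorems of Prokhorov and Arzel\`a--Ascoli give limits $P\in\Pi(\rho)$ and $u$. The bounds on $u_k$ and the inequality $u_k^\oplus\le f$ pass to the limit. Finally,
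$$\int(f-u^\oplus)\,dP=\lim_k\int(f-u^\oplus)\,dP_k=\lim_k\int(u_k-u)^\oplus\,dP_k=0,$$
because the $P_k$ are tight and the last integrands are uniformly bounded and tend to $0$ locally uniformly.
\end{proof}

\begin{prop}\label{bounded}
For every $\rho$ there is an optimal pair for $f$ and $\rho$.
\end{prop}

\begin{proof}
Finitely supported probabilities are dense, so by Lemma~\ref{limit} we may assume that $S=\spt\rho$ is finite. Minimizing $\int f\,dP$ over $\Pi(\rho)$ is then a feasible and bounded linear program. Linear programming duality gives $P\in\Pi(\rho)$ and $v_1,\dots,v_N:S\to\R$ with $\sum_iv_i(x_i)\le f(\bx)$ on $S^N$ and $\sum_i\int v_i\,d\rho=\int f\,dP$. Since $f$ is permutation invariant, $v=\frac1N\sum_iv_i$ satisfies
$$v^\oplus\le f\ \text{ on }S^N,\qquad N\int v\,d\rho=\int f\,dP.$$
Taking $x_1=\dots=x_N$ shows that $v\le K/N$. Following McShane's extension formula \cite{Mc}, set
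$$u(x)=\max\Big\{-K,\ \max_{y\in S}\big(v(y)-L|x-y|\big)\Big\},\qquad x\in\R^3.$$
Then $u$ is $L$-Lipschitz, $-K\le u\le K/N$, and $u\ge v$ on $S$. If $u(x_i)=-K$ for some $i$, then $u^\oplus(\bx)\le0\le f(\bx)$. Otherwise there is $\by\in S^N$ with
$$u^\oplus(\bx)=v^\oplus(\by)-L\sum_i|x_i-y_i|\le f(\by)-L\sum_i|x_i-y_i|\le f(\bx).$$
Thus $u^\oplus\le f$ everywhere. Equality holds $P$-a.e., because $\int u^\oplus dP\ge N\int v\,d\rho=\int f\,dP$.
\end{proof}

\section{Duality}

For $n\ge1$ we truncate each pair interaction:
$$w_n(x,y)=\min\Big\{n,\frac1{|x-y|}\Big\},\qquad c_n(\bx)=\sum_{i<j}w_n(x_i,x_j).$$
Then $c_n\nearrow c$, and $c_n(\bx)=c(\bx)$ whenever $c_n(\bx)<n$. Proposition~\ref{bounded} applies to $f=c_n$, with $K=n\binom N2$ and $L=(N-1)n^2$.

\subsection{The estimate of the approximating potentials}

\begin{lmm}\label{key}
Let $(P,u)$ be an optimal pair for $c_n$ and $\rho$. If $\rho(B(x,r))<1/N$, then
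$$u(x)\le\frac{N-1}r.$$
\end{lmm}

\begin{proof}
The configurations with a particle in $B(x,r)$ have $P$-measure at most $N\rho(B(x,r))<1$. So there is $\by$ with
$$u^\oplus(\by)=c_n(\by),\qquad |x-y_j|\ge r\ \text{ for all }j.$$
Let $e_i=\sum_{j\ne i}w_n(y_i,y_j)$. The constraint $u^\oplus\le c_n$, at the configuration obtained from $\by$ by replacing $y_i$ with $x$, gives
$$u^\oplus(\by)-u(y_i)+u(x)\le c_n(\by)-e_i+\frac{N-1}r,$$
that is,
$$u(x)\le u(y_i)-e_i+\frac{N-1}r.$$
Each pair appears twice in $\sum_ie_i$, so
$$\sum_i\big(u(y_i)-e_i\big)=c_n(\by)-2c_n(\by)\le0.$$
Averaging over $i$ proves the lemma.
\end{proof}

\subsection{Conclusion and remarks}

\begin{thm}\label{main}
Let $\rho$ be a probability measure on $\R^3$.
\begin{enumerate}
\item[(a)] The minimum in \eqref{primal} is attained and \eqref{dual} holds in $[0,+\infty]$, whether the constraint is imposed everywhere or $\rho^N$-a.e.
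\item[(b)] Suppose that $\rho(\{x\})<1/N$ for all $x$, as is the case if $\rho$ has no atoms. Then $C(\rho)<+\infty$, and the supremum in \eqref{dual} is attained by a bounded Lipschitz function that satisfies the constraint everywhere.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (b). There is $r>0$ such that
\begin{equation}\label{small}
\rho(B(x,r))<1/N\qquad\text{for all }x\in\R^3.
\end{equation}
Otherwise there would be points $z_k$ with $\rho(B(z_k,1/k))\ge1/N$. They would form a bounded sequence, since $\rho$ is tight, and any cluster point would be an atom of mass at least $1/N$.

Fix $n>N(N-1)/r$, and let $(P,u)$ be an optimal pair for $c_n$ and $\rho$. The function $u$ is bounded and Lipschitz, and $u^\oplus\le c_n\le c$ everywhere. By Lemma~\ref{key} we have $u\le(N-1)/r$, so
$$c_n=u^\oplus\le\frac{N(N-1)}r<n\qquad P\text{-a.e.}$$
Hence $c=c_n=u^\oplus$ $P$-a.e., and $\int c\,dP=N\int u\,d\rho$. By Lemma~\ref{weak}, $P$ is a minimizer and $u$ is a maximizer, for either reading of the constraint. This proves (b), and also (a) for these $\rho$.

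For arbitrary $\rho$, let $D$ be the supremum in \eqref{dual} with the pointwise constraint, and let $(P_n,u_n)$ be an optimal pair for $c_n$ and $\rho$. By tightness, a subsequence of $(P_n)$ converges to some $P\in\Pi(\rho)$. For $m\le n$,
$$\int c_m\,dP_n\le\int c_n\,dP_n=N\int u_n\,d\rho\le D.$$
Letting $n\to\infty$ and then $m\to\infty$ gives $\int c\,dP\le D$. By Lemma~\ref{weak}, the supremum with the a.e.\ constraint lies between $D$ and the cost of any plan. This proves (a).
\end{proof}

The diagonal estimate, from which the earlier proofs start, is now a consequence.

\begin{corol}
Assume \eqref{small}. There is a Lipschitz Kantorovich potential with
$$-\frac{(N-1)^2}r\le u\le\frac{N-1}r,$$
and every minimizer of \eqref{primal} is concentrated on the configurations with $|x_i-x_j|\ge r/(N(N-1))$ for all $i\ne j$.
\end{corol}

\begin{proof}
Replace the potential constructed above by $\max\{u,-(N-1)^2/r\}$. It is still admissible, because a sum that contains the constant is nonpositive, and so it is still a maximizer. For any minimizer $P$ we have $\int(c-u^\oplus)\,dP=0$, and therefore $c=u^\oplus\le N(N-1)/r$ $P$-a.e.
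\end{proof}

The bound in Lemma~\ref{key} does not deteriorate as $\rho(B(x,r))$ approaches $1/N$. This settles the marginals not covered by Theorem~\ref{main}(b).

\begin{prop}\label{sharp}
The supremum in \eqref{dual} is attained by a bounded function if and only if there is $r>0$ such that $\rho(B(x,r))\le1/N$ for all $x\in\R^3$. In that case the maximizer can be chosen Lipschitz.
\end{prop}

\begin{proof}
Suppose that such an $r$ exists. Let $\nu$ be the uniform probability on a ball so large that $\nu$ satisfies \eqref{small}. Then $\rho_k=(1-\frac1k)\rho+\frac1k\nu$ satisfies \eqref{small} too. Fix $n>N(N-1)/r$. Lemmas~\ref{key} and~\ref{limit}, applied to optimal pairs for $c_n$ and $\rho_k$, give an optimal pair $(P,u)$ for $c_n$ and $\rho$ with $u\le(N-1)/r$. As in the proof of Theorem~\ref{main}(b), $u$ is a maximizer.

Conversely, let $u$ be a bounded maximizer and $P$ a minimizer. By Theorem~\ref{main}(a) and Lemma~\ref{weak}, $c=u^\oplus$ $P$-a.e. So for some $r>0$, $P$-almost every configuration has all its mutual distances at least $2r$. Such a configuration has at most one particle in $B(x,r)$, and integrating gives $N\rho(B(x,r))\le1$.
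\end{proof}

\begin{rmk}
Finiteness of $C(\rho)$ is not enough for a bounded maximizer. Let $N=2$ and $\rho=\frac12\delta_0+\frac12\nu$, with $\nu$ uniform on the unit ball. The plan $\frac12(\delta_0\otimes\nu+\nu\otimes\delta_0)$ has cost $3/2$, but $\rho(B(0,r))>1/2$ for every $r>0$.
\end{rmk}

\begin{rmk}
The dimension and the exact form of the interaction play no role. The proofs apply in $\R^d$ to the costs $\sum_{i<j}|x_i-x_j|^{-s}$ with $s>0$. The bound in Lemma~\ref{key} becomes $(N-1)r^{-s}$, and the other constants change accordingly.
\end{rmk}

\end{document}
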